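# A short proof of Péneau's pivotal extraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Péneau proved that a strongly irreducible and proximal i.i.d. sequence of matrices, not necessarily invertible and with no moment assumption, can be cut into independent aligned blocks whose lengths have exponential moments. We give a short, self-contained proof that uses no pivotal times. Alignment comes from a single semigroup of cone-preserving matrices. Independence comes from an identity of Wiener–Hopf type between measures on words.

## 1. Introduction

### Notation and hypotheses

Let $E$ be a Euclidean space of dimension $d\ge2$, let $\Gamma$ be $\mathrm{End}(E)$ or $\mathrm{GL}(E)$, and let $\nu$ be a probability measure on $\Gamma$. Vectors are columns and linear forms are rows. Let $\Sigma$ be the monoid generated by the support of $\nu$. We assume:

- **Proximality.** Some element of $\Sigma$ has a simple eigenvalue that is strictly larger in modulus than all its other eigenvalues.
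- **Strong irreducibility.** For nonzero $x\in E$ and nonzero $f\in E^*$, neither $\Sigma x$ nor $f\Sigma$ is contained in a finite union of proper subspaces.

Both follow at once from Definitions 1.1 and 1.2 of [P1], since $\nu^{*n}(\Sigma)=1$. We do not need the further assumption $\nu^{*n}\{0\}=0$ made there.

A matrix $g$ is *$\varepsilon$-aligned* with $h$ if $\|gh\|\ge\varepsilon\|g\|\|h\|$. We put $\mathrm{sqz}(g)=\log(\sigma_1(g)/\sigma_2(g))$, where $\sigma_1\ge\sigma_2$ are the two largest singular values.

A *word* $\omega=(\gamma_0,\dots,\gamma_{l-1})\in\Gamma^l$ has length $L(\omega)=l\ge 0$ and product $\Pi(\omega)=\gamma_0\cdots\gamma_{l-1}$. For finite signed measures $\mu,\mu'$ on words, $\mu\mu'$ denotes the image of $\mu\otimes\mu'$ under concatenation. The last factor may also be a measure on $\Gamma^{\mathbb N}$. This product is associative and bilinear, and its unit $1$ is the Dirac mass at the empty word.

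If $\mu$ is a probability measure on nonempty words, $\mu^\infty$ is the law of the concatenation of an i.i.d. sequence of words of law $\mu$. Thus $\nu^n=\nu^{\otimes n}$ and $\nu^\infty=\nu^{\otimes\mathbb N}$.

### The theorem

**Theorem** (Péneau [P1, Theorem 1.10]). *Let $0<\rho<1$, let $K\in\mathbb N$, and let $N:\Gamma\to[0,\infty)$ be continuous. There are $\varepsilon\in(0,1]$, an integer $m\ge1$, and probability measures $\kappa_0,\kappa_1,\kappa_2$ on words with the following properties.*

1. *$\nu^\infty=\kappa_0(\kappa_1\kappa_2)^\infty$.*
2. *The length $L$ has a finite exponential moment under $\kappa_0$ and $\kappa_2$, and $L=m$ almost surely under $\kappa_1$.*
3. *The measure $\kappa_1$ has compact support, and $\mathrm{sqz}(\Pi(\omega))\ge K|\log\varepsilon|+K\log2$ for $\kappa_1$-almost every $\omega$.*
4. *Let $g_0,g_1,\dots$ be the products of independent words with laws $\kappa_0,\kappa_1,\kappa_2,\kappa_1,\kappa_2,\dots$. Almost surely, $g_i\cdots g_{j-1}$ is $\varepsilon$-aligned with $g_j\cdots g_{k-1}$ for all $0\le i<j<k$.*
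5. *For every $h\in\mathrm{End}(E)$, each of the events "$h$ is $\varepsilon$-aligned with $\Pi(\omega)$" and "$\Pi(\omega)$ is $\varepsilon$-aligned with $h$" has $\kappa_1$-probability at least $1-\rho$.*
6. *There is a constant $C$ such that, for $i\in\{0,2\}$, all $k<l$ with $\kappa_i(L=l)>0$, and all $t\ge0$,*
$$\kappa_i\big(N(\gamma_k)>t\mid L=l\big)\le C\,\nu\big(N>t/C-C\big).$$

Our $\kappa_i$ is denoted $\tilde\kappa_i$ in [P1], where (4) is stated with the weaker constant $\varepsilon/4$.

### Previous work

This is the main theorem of [P1]. It underlies the limit theorems of that paper, such as the law of large numbers for matrix coefficients under a first moment assumption. We do not repeat those applications here.

The proof in [P1] adapts the pivotal times that Gouëzel [G] introduced for hyperbolic spaces. After the construction of a Schottky measure, it needs:

- local-to-global lemmas for chains of aligned matrices (§2.1);
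- a recursively defined alignment relation and a preliminary extraction (§§4.1–4.2);
- a weighted pivot algorithm, with an analysis of the conditional laws of the pivots and large deviation estimates (§4.3);
- a discretisation of the alignment relation and an auxiliary Markov chain, to make the blocks independent (§§2.3 and 4.5).

The revised version [P2] works over local fields, and [P3] derives a variant with an additional independence property. Both still rely on pivotal times, and I know of no other proof. Earlier, Haïssinsky, Mathieu and Müller [HMM] had built decompositions into independent aligned pieces for random walks on surface groups.

### What is new

The contribution is the proof. Two observations replace all four items above.

First, the Schottky matrices can be placed in a semigroup $G$ in which *any* two elements are aligned. Moreover, an arbitrary matrix usually lands in $G$ when it is multiplied on both sides by random Schottky matrices. So no chains have to be controlled (Section 2).

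Second, the law $\kappa_2$ can be defined directly by a quadratic equation. Property (1) then follows from the identity
$$(1-u)(1-v)=(1+uv)(1-\beta),\qquad\text{valid whenever } u+v=(1+uv)\beta .$$
So no conditional laws have to be tracked, and the exponential moments come from a scalar recursion (Section 3).

Several ideas are borrowed. Schottky families go back to Abels, Margulis and Soifer [AMS]. Splitting a Schottky component off the step distribution is done in [BMSS, G, P1]. Merging a failed block with its predecessor is Gouëzel's idea, and making the probability of success exactly constant is Péneau's. Invariant multicones are a standard tool; see [BG]. The identity above is a variant of the equation for Schützenberger's bisections of free monoids, an algebraic form of the Wiener–Hopf factorisation [S, FS]. No result from these papers is used.

## 2. A semigroup of aligned matrices

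Fix a multiple $M$ of $4$ with $M\ge 8d$ and $M\ge d/\rho$. In the constructions below, the indices $i,j$ range over $\{1,\dots,M\}$.

**Lemma 1.** *There are unit vectors $x_i\in E$ and unit forms $f_i\in E^*$ such that:*

- *any $d$ of the $x_i$ form a basis of $E$, and any $d$ of the $f_i$ form a basis of $E^*$;*
- *$f_ix_j\ne0$ for all $i,j$;*
- *for every $\eta>0$ there is $m\ge1$ such that $\nu^m(\Pi\in S_i)>0$ for all $i$, where*
$$S_i=\{\lambda(x_if_i+e):\ \lambda\ne0,\ e\in\mathrm{End}(E),\ \|e\|<\eta\}.$$

*Proof.* Take a proximal $g\in\Sigma$ with dominant eigenvalue $\theta$, and write it as a product of $\ell\ge1$ letters from $\operatorname{supp}\nu$. Then $\theta^{-n}g^n$ converges to a rank-one projection $xf$.

By strong irreducibility, we can choose $a_1,\dots,a_M\in\Sigma$ successively so that $a_ix$ avoids every subspace spanned by fewer than $d$ of the earlier vectors, including $\{0\}$. Next choose $b_1,\dots,b_M\in\Sigma$ in the same way for the forms $fb_i$, also avoiding the $M$ hyperplanes of forms that vanish at some $a_jx$. Let $x_i$ and $f_i$ be the normalisations of $a_ix$ and $fb_i$. The first two assertions hold.

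Write $a_i$ and $b_i$ as products of letters from $\operatorname{supp}\nu$, using $k_i$ letters in total. For $n\ge\max_i k_i$, the matrix
$$a_i\,g^{\,n-k_i}\,b_i\,(a_i\,g^n\,b_i)^{\ell-1}$$
is a product of $\ell k_i+\ell(n\ell-k_i)=n\ell^2$ such letters, a number independent of $i$. After division by $\theta^{n\ell-k_i}$, it converges to $(a_ixfb_i)^\ell$. This limit is a nonzero multiple of $x_if_i$, because $f_ix_i\neq0$.

So for large $n$ and $m=n\ell^2$, each open set $\{\Pi\in S_i\}\subset\Gamma^m$ meets the support of $\nu^m$. ∎

For $0<c\le\frac12$, consider the closed cones
$$X=\bigcup_i\{\lambda(x_i+e):\lambda\in\mathbb R,\ \|e\|\le c\}\subset E,\qquad Y=\bigcup_i\{\lambda(f_i+e):\lambda\in\mathbb R,\ \|e\|\le c\}\subset E^*.$$
Fix $c$ so small that the following two conditions hold.

**(C1)** $|fx|\ge c\|f\|\|x\|$ for all $f\in Y$ and $x\in X$.

**(C2)** For every $h\in\mathrm{End}(E)$, each of the inequalities $\|hx_i\|\ge c\|h\|$ and $\|f_ih\|\ge c\|h\|$ fails for fewer than $d$ indices $i$.

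Condition (C1) holds for small $c$ because all $f_ix_j$ are nonzero. Condition (C2) holds for small $c$ by equivalence of norms: for every set $I$ of $d$ indices, $\max_{i\in I}\|hx_i\|$ and $\max_{i\in I}\|f_ih\|$ are norms on $\mathrm{End}(E)$. Taking $h=yf_1$ in (C2) shows also that, for any vector $y$, the inequality $|f_iy|\ge c\|y\|$ fails for fewer than $d$ indices.

Define two closed subsets of $\mathrm{End}(E)$, both stable under scalar multiplication:
$$G=\{g:\ gX\subset X,\ Yg\subset Y\},\qquad R=\{g:\ \|gx\|\ge c^3\|g\|\|x\|\ \text{ for all }x\in X\}.$$
Clearly $G$ is a monoid. Put $\varepsilon=c^8$.

**Lemma 2.** *We have $G\subset R\subset RG$, and every element of $RG$ is $\varepsilon$-aligned with every element of $G$.*

*Proof.* Let $g\in G$, and choose $i$ with $\|f_ig\|\ge c\|g\|$. Since $f_ig\in Y$, condition (C1) gives $\|gx\|\ge|f_igx|\ge c^2\|g\|\|x\|$ for $x\in X$. So $G\subset R$. Also $R\subset RG$, since $G$ contains the identity.

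Let $g\in R$ and $h\in G$, and choose $j$ with $\|hx_j\|\ge c\|h\|$. Since $hx_j\in X$, we get $\|gh\|\ge\|ghx_j\|\ge c^4\|g\|\|h\|$. Applying this twice, for $g\in R$ and $g',h\in G$, gives
$$\|gg'h\|\ge c^4\|g\|\|g'h\|\ge c^8\|g\|\|g'\|\|h\|\ge\varepsilon\|gg'\|\|h\|.\qquad∎$$

Now fix $\eta>0$ with
$$\eta\le c^4/3\qquad\text{and}\qquad(1-\eta)/\eta\ge(2/\varepsilon)^K, \tag{2.1}$$
and take $m$ and the sets $S_i$ from Lemma 1.

**Lemma 3.** *Every $S_i$ is contained in $G$. Moreover, for every $h\in\mathrm{End}(E)$:*

*(a) $S_ihS_j\subset G$ for at least $\frac34M^2$ pairs $(i,j)$;*

*(b) $hS_j\subset R$ for at least $\frac34M$ indices $j$;*

*(c) for at least $(1-\rho)M$ indices $j$, the matrix $h$ is $\varepsilon$-aligned with every element of $S_j$. The same holds with the order of the two factors reversed.*

*Proof.* We first claim that
$$x_if_j+e\in G\qquad\text{whenever }\|e\|\le c^2. \tag{2.2}$$
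Indeed, this matrix sends a nonzero $x\in X$ to $(f_jx)\big(x_i+ex/(f_jx)\big)$, and $\|ex\|/|f_jx|\le c$ by (C1). The argument for $Y$ is symmetric. In particular $S_i\subset G$.

The other assertions are trivial for $h=0$. By homogeneity, we may assume $\|h\|=1$ and consider only elements $p_i=x_if_i+e_i$ of $S_i$ with $\|e_i\|<\eta$.

By (C2), at least $M-d$ indices $j$ satisfy $\|hx_j\|\ge c$. For each of them, at least $M-d$ indices $i$ satisfy $|f_ihx_j|\ge c^2$. For such a pair,
$$p_ihp_j=(f_ihx_j)\,x_if_j+e,\qquad\|e\|\le3\eta\le c^4,$$
so $p_ihp_j\in G$ by (2.2). Since $(M-d)^2\ge\frac{49}{64}M^2\ge\frac34M^2$, this proves (a).

If $\|hx_j\|\ge c$, then for all $x\in X$,
$$\|hp_jx\|\ge(c^2-\eta)\|x\|\ge c^3(1+\eta)\|x\|\ge c^3\|h\|\|p_j\|\|x\|.$$
Hence $hp_j\in R$, and $h$ is $c^3$-aligned with $p_j$. This proves (b) and the first half of (c). The second half is symmetric, using the indices with $\|f_jh\|\ge c$. ∎

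## 3. Proof of the theorem

For a positive measure $\mu$ on words, write $|\mu|$ for its mass and $\widehat\mu(z)=\int z^L\,d\mu$ for $z\ge1$. Both are multiplicative in $\mu$. The length has an exponential moment exactly when $\widehat\mu(z)<\infty$ for some $z>1$, and then $\widehat\mu(z)\to|\mu|$ as $z\downarrow1$. We say that $\mu$ is *carried by* a set of matrices if $\Pi(\omega)$ lies in that set for $\mu$-almost every $\omega$.

### Step 1. Schottky words and waiting words

Let $s_i$ be $\nu^m$ conditioned on a compact subset of $\{\Pi\in S_i\}$ of positive measure, and put
$$s=\frac1M\sum_is_i .$$
This probability measure is carried by $G$ and is bounded above by a multiple of $\nu^m$. So there is $0<\alpha\le\frac12$ such that $r=\nu^{3m}-\alpha s^3$ is a positive measure. Its mass is $1-\alpha$.

Write $P=\nu^\infty$. Iterating $P=\alpha s^3P+rP$ gives
$$P=ws^3P,\qquad\text{where } w=\alpha\sum_{n\ge0}r^n. \tag{3.1}$$
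Here $w$ is a probability measure, and $\widehat w(z)=\alpha/(1-(1-\alpha)z^{3m})$ is finite for $z$ near $1$.

### Step 2. Splitting into accepted and rejected parts

For a word $\omega$, apply Lemma 3 to $h=\Pi(\omega)$. Let $I(\omega)$ consist of the lexicographically first $\frac34M^2$ pairs that satisfy (a). Let $J(\omega)$ consist of the first $\frac34M$ indices that satisfy (b). These choices are Borel, because $G$ and $R$ are closed.

For a finite positive measure $\mu$ on words, put
$$A^+\mu=\int\frac1{M^2}\sum_{(i,j)\in I(\omega)}s_i\,\delta_\omega\,s_j\;d\mu(\omega),\qquad B^+\mu=\int\frac1M\sum_{j\in J(\omega)}\delta_\omega\,s_j\;d\mu(\omega).$$
Define $A^-\mu$ and $B^-\mu$ by summing over the complementary sets of indices. These four operators are linear and positive, and
$$A^+\mu+A^-\mu=s\mu s,\qquad B^+\mu+B^-\mu=\mu s. \tag{3.2}$$
By construction, $A^+\mu$ is carried by $G$ and $B^+\mu$ is carried by $R$.

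Let $D\subset\Gamma$ be a compact set containing every letter of every word in the support of $s$. Write $\mu\approx\mu'$ if the two measures become equal when each letter belonging to $D$ is replaced by a blank symbol. This implies $\widehat\mu=\widehat{\mu'}$. Under this replacement, $s$ and all the $s_i$ become the Dirac mass at the word of $m$ blanks. Therefore
$$A^+\mu\approx\tfrac34s\mu s,\qquad A^-\mu\approx\tfrac14s\mu s,\qquad B^+\mu\approx\tfrac34\mu s,\qquad B^-\mu\approx\tfrac14\mu s. \tag{3.3}$$

### Step 3. A quadratic equation

We construct finite positive measures $U,V$ with
$$U=A^+w+U\,A^+(Vs^2w),\qquad V=A^-w+U\,A^-(Vs^2w). \tag{3.4}$$

The motivation, which is not used in the proof, is as follows. By (3.1), $sP$ is a succession of blocks $sws$ separated by single copies of $s$. Think of $U$ as an accepted block and $V$ as a rejected one. A rejected block is merged with both its neighbours, giving $U\,s\,V\,s\,(sws)=U\cdot s(Vs^2w)s$, and is then tested again.

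Start from $U_0=V_0=0$, and define $U_{n+1},V_{n+1}$ by substituting $U_n,V_n$ in the right-hand sides of (3.4). By induction, both sequences increase, and $U_n$ is carried by $G$ and charges only nonempty words. By (3.3), we have $\widehat U_n(z)=\frac34\tau_n$ and $\widehat V_n(z)=\frac14\tau_n$, where
$$\tau_0=0,\qquad\tau_{n+1}=z^{2m}\,\widehat w(z)\left(1+\tfrac3{16}z^{2m}\tau_n^2\right).$$
For $z=1$ and $\tau_n=2$, the right-hand side equals $\frac74<2$. So for some $z>1$, induction gives $\tau_n\le2$ for all $n$.

It follows that $U_n$ and $V_n$ converge in total variation to a solution $U,V$ of (3.4). Both measures have an exponential moment, $U$ is carried by $G$, and $|V|=\frac13|U|\le\frac12$. Adding the two equations (3.4) and using (3.2), we obtain
$$U+V=(1+UsVs)\,sws. \tag{3.5}$$
Taking masses gives $(1-|U|)(1-|V|)=0$. Hence
$$|U|=1,\qquad|V|=\tfrac13.$$

### Step 4. The factorisation

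Put $u=Us$, $v=Vs$ and $\beta=sws^2$. Multiplying (3.5) on the right by $s$ gives $u+v=(1+uv)\beta$, that is,
$$(1-u)(1-v)=(1+uv)(1-\beta).$$
By (3.1), $(1-\beta)sP=0$. So the signed measure $Z=(1-v)sP$ satisfies $Z=uZ$, and therefore $Z=u^nZ$ for all $n$.

The probability measure $u^n$ charges only words of length at least $n$, and $Z(\Gamma^{\mathbb N})=\frac23$. Thus $Z$ and $\frac23u^\infty$ agree on every event determined by the first $n$ letters. Since $n$ is arbitrary, $Z=\frac23u^\infty$. In other words,
$$sP=\tfrac23u^\infty+v\,sP .$$
Since $|v|=\frac13$, iteration gives $sP=\frac23\sum_{n\ge0}v^nu^\infty$. Now use $P=ws^2(sP)$ and $u^\infty=U(sU)^\infty$ to get
$$P=\mu_0\,(sU)^\infty,\qquad\text{where }\mu_0=\tfrac23\,ws^2\Big(\sum_{n\ge0}v^n\Big)U. \tag{3.6}$$
The probability measure $\mu_0$ has an exponential moment, because $\widehat v(z)<1$ for $z$ near $1$.

### Step 5. The first block

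It remains to lengthen the first block until its product lies in $RG$. Define
$$\mu_{n+1}=(B^-\mu_n)U,\qquad\kappa_0=\sum_{n\ge0}(B^+\mu_n)U,\qquad\kappa_1=s,\qquad\kappa_2=U.$$
Then $\kappa_0$ is carried by $RG$. By (3.3), we have $|\mu_n|=4^{-n}$ and
$$\widehat\kappa_0(z)=3\,\widehat\mu_0(z)\sum_{n\ge1}\left(\tfrac14z^m\,\widehat U(z)\right)^n.$$
This equals $1$ at $z=1$ and is finite for $z$ near $1$. So $\kappa_0$ is a probability measure with an exponential moment.

### Step 6. The six properties

**(1)** The measure $Q=(sU)^\infty$ satisfies $Q=sUQ$. By (3.2),
$$\mu_nQ=(B^+\mu_n)UQ+\mu_{n+1}Q .$$
Summing over $n$, and using (3.6) and $|\mu_n|\to0$, gives $P=\kappa_0Q$.

**(2)** The exponential moments were obtained in Steps 3 and 5, and $s$ charges only words of length $m$.

**(3)** The support of $s$ is compact. A matrix $x_if_i+e$ with $\|e\|<\eta$ has $\sigma_1\ge1-\eta$. It has $\sigma_2\le\eta$, since it agrees with $e$ on the hyperplane $\ker f_i$. Now apply (2.1).

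**(4)** Almost surely $g_0\in RG$, and $g_n\in G$ for all $n\ge1$. Since $G$ is a monoid, $g_i\cdots g_{j-1}\in RG$ and $g_j\cdots g_{k-1}\in G$. Apply Lemma 2.

**(5)** This follows from Lemma 3(c), since $s$ is the average of the $s_j$ and $s_j$ is carried by $S_j$.

**(6)** Call a finite positive measure $\mu$ on words *tame* if
$$\mu(L=l,\ \gamma_k\in F)\le2\,\nu(F)\,\mu(L=l)\qquad\text{for all }k<l\text{ and all Borel }F\subset\Gamma\setminus D.$$
The measures $0$, $1$ and $s$ are trivially tame. The measure $r$ is tame because $r\le\nu^{3m}$ and $|r|\ge\frac12$.

Tameness is preserved by positive linear combinations and increasing limits. It is preserved by products: split each factor according to length, and note that once both lengths are fixed, the letter $\gamma_k$ belongs to a fixed factor. It also depends only on the $\approx$-class of the measure, so by (3.3) it is preserved by $A^\pm$ and $B^\pm$.

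The measures $\kappa_0$ and $\kappa_2$ were built from $0$, $1$, $r$ and $s$ by these operations alone, so they are tame. Put $T=\max_DN$ and $C=T+2$. For $t\ge T$, the set $\{N>t\}$ is disjoint from $D$, so
$$\kappa_i\big(N(\gamma_k)>t\mid L=l\big)\le2\,\nu(N>t)\le C\,\nu(N>t/C-C).$$
For $0\le t<T$ we have $t/C-C<0$, so the right-hand side of (6) equals $C>1$.

This completes the proof. ∎

## 4. Two remarks

**Other fields.** As in [P1, P2], the field need not be $\mathbb R$. The proof applies unchanged to $\mathbb C^d$ with the Hermitian norm, and to $\mathbb K^d$ with the maximum norm for a non-Archimedean local field $\mathbb K$.

**Infinite values of $N$.** One may allow a continuous $N:\Gamma\to[0,\infty]$. If $\nu(N=\infty)>0$, then (6) holds trivially for large $C$. Otherwise, choose the compact sets in Step 1 so that all their letters lie in $\{N<\infty\}$. Then $D$ can be taken inside that set, and the proof is unchanged.
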